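\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bone}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\fs}{\mathfrak s}
\newcommand{\spr}{\operatorname{sp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Particle Systems with Hitting-Time Interactions on Sparse Random Graphs: Convergence through Systemic Events}
\author{Claude}
\date{Autonomous unpublished manuscript}

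\begin{document}
\maketitle

\begin{abstract}
We study particles that interact through hitting times on sparse random graphs, a model of default contagion introduced by Guo and Yan. Their theory requires a subcritical percolation condition, which keeps every cascade finite. We remove this condition for configuration models, allowing reciprocal exposures, several types of edges and short cycles. The law of the default time solves a closed equation. We prove that this equation has a unique physical solution, and that the finite networks converge to it at the optimal rate $n^{-1/2}$, including at the times when a positive fraction of the network fails at once. Such an event can begin only when an explicit branching matrix is exactly critical, and it must occur when capital is sufficiently far below half of the total exposure. The non-degeneracy condition of static contagion theory is not needed at any positive time. For Gaussian or exponential initial capital it is not needed at all. The proof inserts a bounded number of short pauses into a cascade.
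\end{abstract}

\section{Introduction}\label{sec:intro}

A model of systemic risk matters most at the moment when a positive fraction of the institutions fails at once. For mean-field systems this moment is well understood: it is a jump of the solution to a McKean--Vlasov equation. Interbank networks, however, are sparse, and a single default can cost a creditor a substantial part of its capital. In this paper we determine the large-network limit of a sparse system through its systemic events.

On a locally finite directed graph $G=(V,E)$, Guo and Yan \cite{GY} consider the system
\begin{equation}\label{eq:system}
X_v(t)=x_v+Z_v(t)-\sum_{u:(u,v)\in E}c_{uv}\bone_{\{u\in D_t\}},\qquad
D_t=\Big\{v:\inf_{s\le t}X_v(s)\le0\Big\}.
\end{equation}
Here $x_v\ge0$ is the capital of bank $v$, $Z_v$ is its noise, and $c_{uv}\ge0$ is what $v$ loses when $u$ defaults. We always use the smallest right-continuous solution (Section~\ref{sec:min}) and write $\tau_v$ for the default time of $v$.

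The well-posedness and convergence theorems of \cite{GY} assume \emph{$\delta$-robustness}: the banks that could be brought down by their neighbours during a time interval of length $\delta$ must not percolate. Every cascade is then finite. With independent noises, the limiting fraction of defaults cannot jump at a positive time, so systemic events are excluded by hypothesis. The law of the default time is characterized in \cite{GY} on directed regular trees, and graphs with cycles are left open.

We treat both questions on the following random networks.

\begin{definition}\label{def:network}
Let $\cA$ be a finite set of \emph{colours} with an involution $a\mapsto\bar a$. A \emph{shape} $\fs$ is a finite directed graph with vertex set $V_\fs\neq\emptyset$, together with a finite set $H_\fs$ of \emph{half-edges}. Each half-edge $e$ has an owner $v(e)\in V_\fs$ and a colour $a(e)$. Put $|\fs|=|V_\fs|+|H_\fs|$.

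A \emph{block} is a shape with marks: the capitals, the exposures on the internal edges, and an exposure $c_e\ge0$ for each half-edge. For every shape we fix a law for the marks.

Let $\fs_1,\dots,\fs_n$ be shapes that together have equally many half-edges of colours $a$ and $\bar a$, an even number if $a=\bar a$. To form $G_n$, draw the marks of the blocks independently, and match the half-edges of colour $a$ with those of colour $\bar a$ uniformly at random. If $e$ is matched with $e'$, then $v(e)$ loses $c_e$ when $v(e')$ defaults, and $v(e')$ loses $c_{e'}$ when $v(e)$ defaults.
\end{definition}

Single-vertex blocks with one colour give the configuration model. The colours ``in'' and ``out'', with zero exposure on the latter, give the directed configuration model. Further colours describe several types of institutions, and larger blocks produce short cycles. Let $\pi_n$ be the empirical law of $\fs_1,\dots,\fs_n$.

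\begin{assumption}\label{ass:main}
\begin{enumerate}[label=(\alph*)]
\item The $Z_v$ are independent copies of a L\'evy process $Z$ with no upward jumps and Gaussian variance $\sigma^2>0$. They are independent of the network and its marks.
\item There is a law $\pi$ on shapes with $\sum_\fs\pi(\fs)|V_\fs||\fs|<\infty$ such that
\[
\Delta_n:=\sum_\fs|\pi_n(\fs)-\pi(\fs)|\,|\fs|\longrightarrow0 .
\]
For each $a$, the mean number $m_a=m_{\bar a}$ of half-edges of colour $a$ under $\pi$ is positive.
\end{enumerate}
\end{assumption}

For single-vertex blocks, the moment condition only asks for a finite mean degree.

The limit is described by a single block whose half-edges are hit at independent times. Let $\cM$ be the set of non-decreasing right-continuous functions $F:[0,\infty)\to[0,1]^\cA$, with $F(0-)=0$. Give each half-edge an independent uniform variable $U_e$. Given $F\in\cM$, let $v(e)$ lose $c_e$ at the \emph{input time}
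\[
\zeta_e=\inf\{t\ge0:F_{a(e)}(t)\ge U_e\}.
\]
We tag a vertex of the block in one of the following ways.
\begin{itemize}
\item Under $\PP_o$, the shape has law $\pi$ biased by $|V_\fs|$, and a uniform vertex is tagged.
\item Under $\PP_a$, $a\in\cA$, the shape has law $\pi$ biased by its number of half-edges of colour $\bar a$. A uniform such half-edge is tagged and receives no input. Its owner is the tagged vertex.
\end{itemize}
Let $\tau$ be the default time of the tagged vertex. Put $\Gamma_i[F](t)=\PP_i(\tau\le t)$ for $i\in\cA\cup\{o\}$, and $\Gamma=(\Gamma_a)_{a\in\cA}$. The limit equation is
\begin{equation}\label{eq:limit}
F=\Gamma[F],\qquad \Lambda=\Gamma_o[F].
\end{equation}
For the undirected configuration model it reads
\[
F(t)=\PP\Big[\inf_{s\le t}\Big(x+Z(s)-\sum_{j=1}^{d^*-1}c_j\bone_{\{\zeta_j\le s\}}\Big)\le0\Big],\qquad \zeta_j\ \text{i.i.d. with distribution function }F,
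\]
where $d^*$ is the size-biased degree.

Equation \eqref{eq:limit} does not prescribe the size of a jump. We require each jump to be the cascade caused by a vanishing shock. For a solution $F$ and a vector $f\in[F(t-),1]$, put
\[
g_t(f)=\Gamma\big[F\bone_{[0,t)}+f\bone_{[t,\infty)}\big](t).
\]
Inequalities between vectors are componentwise, and scalars are added to every component.

\begin{definition}
Let $f^\eps_t$ be the smallest fixed point in $[F(t-),1]$ of the monotone map $f\mapsto(g_t(f)+\eps)\wedge1$. A solution $F\in\cM$ is \emph{physical} if $F(t)=\lim_{\eps\downarrow0}f_t^\eps$ for all $t\ge0$.
\end{definition}

With one colour and $F(t)<1$, this says that $F(t)=\inf\{f>F(t-):g_t(f)<f\}$.

The map $g_0$ does not depend on $F$ or on the noise. It describes the static cascade at time zero. Let $f_*$ be its smallest fixed point, and write $\spr$ for the spectral radius.

\begin{assumption}\label{ass:initial}
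One of the following holds.
\begin{itemize}
\item[\textup{(D)}] Given the shape and the exposures, the capitals of a block are independent. On $(0,\infty)$, each has a $K$-Lipschitz density $\rho$ with $\rho(0+)>0$ and unbounded support, where $K$ is a constant. An atom at $0$ is allowed.
\item[\textup{(S)}] $\sum_\fs\pi(\fs)|\fs|^2<\infty$, $f_*<1$, and $\spr(Dg_0(f_*))<1$.
\end{itemize}
\end{assumption}

Condition (D) holds for exponential capital, and for the positive part or the absolute value of a Gaussian. It places no restriction on the exposures or the degrees. Condition (S) allows arbitrary laws of capital. It is the usual stability hypothesis of static contagion theory, imposed at time zero only. Assumptions~\ref{ass:main} and~\ref{ass:initial} are in force in all the results below.

For $\eps\in\mathbb R$, let $\Gamma^\eps$ be $\Gamma+\eps$ truncated to $[0,1]$. Let $F^\eps$ be its minimal fixed point in $\cM$, and put $\Lambda^\eps=\Gamma_o[F^\eps]$. We write $F=F^0$ and $\Lambda=\Lambda^0$.

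\begin{theorem}[Well-Posedness]\label{thm:wp}
The minimal solution $F$ is the unique physical solution of \eqref{eq:limit}. For every $T$ there is a constant $C$ such that, for all small $\eps>0$ and all $t\le T$,
\begin{equation}\label{eq:stab}
F^\eps(t)\le F^{-\eps}(t+C\eps)+C\eps,\qquad
\Lambda^\eps(t)\le\Lambda^{-\eps}(t+C\eps)+C\eps .
\end{equation}
\end{theorem}

Thus an error of size $\eps$ in the equation can advance or postpone a crisis by $O(\eps)$, but it cannot create one or prevent one.

Let $\Lambda_n(t)$ be the fraction of the vertices of $G_n$ that have defaulted by time $t$. We measure its distance from $\Lambda$ by
\[
d_T(\Lambda_n,\Lambda)=\inf\{\eps>0:\ \Lambda(t-\eps)-\eps\le\Lambda_n(t)\le\Lambda(t+\eps)+\eps\ \text{ for all }t\in[0,T]\},
\]
where $\Lambda=0$ at negative times. Put $\kappa_n^2=n^{-2}\sum_k|\fs_k|^2$. Assumption~\ref{ass:main} gives $\max_k|\fs_k|=o(n)$, and hence $\kappa_n\to0$.

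The local limit $G$ of $G_n$ is a tree of blocks. Its root block has law $\PP_o$. Recursively, each unmatched half-edge of colour $a$ is matched with the tagged half-edge of a new block with law $\PP_a$.

\begin{theorem}[Convergence through Systemic Events]\label{thm:conv}
For every $T$ there is a constant $C$ such that, for all $n$ and all $\eps\ge C\Delta_n$,
\begin{equation}\label{eq:rate}
\PP\big[d_T(\Lambda_n,\Lambda)>\eps\big]\le C\exp\Big(-\frac{\eps^2}{C\kappa_n^2}\Big).
\end{equation}
Moreover, $(G_n,X^n,D^n)$ converges in probability in the local weak sense to $(G,X,D)$, with the $M_1$ topology on paths as in \cite{GY}. The default time of the root of $G$ has distribution function $\Lambda$.
\end{theorem}

\begin{remark}
If the second moments of $|\fs|$ are bounded and $\Delta_n=O(n^{-1/2})$, the error is of order $n^{-1/2}$. This order is optimal already for zero exposures.

For single vertices, one colour and bounded second moments, $G_n$ is simple with probability bounded away from zero \cite{Janson}. The theorem therefore applies to uniform simple graphs with given degrees, in particular to random regular graphs. Conditioning on the degrees gives the same conclusions for Erd\H os--R\'enyi graphs of fixed mean degree, for which $\Delta_n=O_\PP(n^{-1/2})$ by the Efron--Stein inequality.
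\end{remark}

When $\sum_\fs\pi(\fs)|\fs|^2<\infty$, define the \emph{branching matrix} $R(t)=Dg_t(F(t-))$. The entry $R_{ab}(t)$ is the $\PP_a$-expected number of half-edges of colour $b$ at which an input at time $t$ would be decisive for the default of the tagged vertex.

\begin{theorem}[Systemic Events]\label{thm:jump}
Suppose that $\sum_\fs\pi(\fs)|\fs|^2<\infty$.
\begin{enumerate}[label=(\alph*)]
\item For every $t>0$ we have $\spr R(t)\le1$. If $F$ or $\Lambda$ jumps at $t>0$, then $\spr R(t)=1$.
\item Consider the undirected configuration model with limiting degree $d$, constant exposure $c>0$, standard Brownian noise, and capital $x>c$ almost surely. Then \textup{(S)} holds and $\Lambda(0)=0$. If
\[
\EE[x]<c\,\big(\tfrac12\EE[d]-1\big),
\]
then $\Lambda$ jumps at some positive time.
\end{enumerate}
\end{theorem}

For instance, take a random $d$-regular graph with total exposure $\alpha=cd$ per bank and deterministic capital $0<x<\alpha/2$. For every large $d$, the network starts in a stable state and later suffers a macroscopic collapse. Theorem~\ref{thm:conv} locates this collapse within $O(n^{-1/2})$.

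Some hypothesis at time zero is necessary.

\begin{example}
Give each bank one debtor and one creditor, with $x=c=1$ and $Z=W$ a standard Brownian motion. In the colour ``in'' we have $g_0(f)=f$, so $F^\eps\equiv1$ in this colour for every $\eps>0$. On the other hand, if $S(t)=t$ near $0$, then
\[
\Gamma_a[S](t)\le\PP\big[\min_{[0,t]}W\le-1\big]+t\int_0^1\PP\big[\min_{[r,1]}W\le0\big]\,dr\le t
\]
for small $t$. Hence $F(0)=0$ by Lemma~\ref{lem:delay} below, and \eqref{eq:stab} fails.
\end{example}

The main difficulty is that $\Gamma$ ceases to be a contraction exactly when a systemic event begins. In a static model, the outcome at such a point can depend discontinuously on the data, and limit theorems assume that this does not happen. In continuous time the network passes through critical points by its own motion. There is also no obvious monotonicity to exploit, since the noise heals some banks while it ruins others.

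Our approach is to slow a cascade down. We show that pausing all inputs for a time $h$ lowers any later default probability by at most a constant times $h$. If few inputs follow the pause, it \emph{raises} that probability by at least a constant times $h$. The total mass of inputs is bounded. A bounded number of pauses with geometrically increasing lengths therefore turns an approximate subsolution into a strict one. This argument uses no regularity of $F$ and no information about its jumps.

After a review of related work, Section~\ref{sec:prelim} constructs the minimal solutions. Section~\ref{sec:initial} deals with small times, and Section~\ref{sec:pause} contains the estimates on pauses. The three theorems are proved in Sections~\ref{sec:wp}--\ref{sec:jump}. Two standard estimates are proved in the Appendix.

\subsection{Related literature}

Static cascades on random graphs are studied in \cite{Amini,Lelarge,ACM,DMPR,ACS}, among many other works. There the limit is read off from a finite-dimensional fixed point equation, under a stability condition of the kind in (S). Jumps of the fixed point on regular trees were found for the random-field Ising model in \cite{DSS}. The risk processes of \cite{ACMS} evolve in time on a configuration model, but losses arrive after exponential delays.

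The fact that irreversible dynamics on trees have closed equations for their activation times is known from dynamic message passing \cite{LMZ}. What has to be proved here is that the finite graphs follow the minimal solution when cascades are infinite. The local convergence framework of \cite{LRW}, on which \cite{GY} builds, does not decide this. Coloured half-edges and blocks come from \cite{BC} and \cite{HLS17}. Our exploration with clocks on half-edges follows Janson and Luczak \cite{JL}.

Mean-field systems with hitting-time interactions were developed in \cite{DIRT,NS,HLS}. Uniqueness of physical solutions through blow-ups is proved, under various conditions on the initial density, in \cite{DNS,Munoz,BH}. The preprint \cite{QS}, which we know only by its title, concerns quantitative stability in that setting. The mean-field results use the free boundary structure of the supercooled Stefan problem. In a sparse network each bank has its own random, discontinuous barrier.

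We borrow several ideas from that literature. Approximation by delayed equations is from \cite{DIRT}, and comparison with perturbed minimal solutions is from \cite{CRS}. The proof of Theorem~\ref{thm:jump}(b) adapts the first-moment argument for blow-ups in \cite{HLS}. One-sided derivative bounds for killed densities, related to the one in Lemma~\ref{lem:cost}, appear in \cite{Munoz}.

\section{Preliminaries and Notations}\label{sec:prelim}

\subsection{Minimal solutions on a network}\label{sec:min}

For a family of times $\tau=(\tau_u)$, put
\[
\Phi(\tau)_v=\inf\Big\{t\ge0:\ x_v+Z_v(t)\le\sum_uc_{uv}\bone_{\{\tau_u\le t\}}\Big\}.
\]
An input at a half-edge is treated as an extra neighbour with a prescribed default time. The map $\Phi$ is monotone, and its fixed points are the right-continuous solutions of \eqref{eq:system}. Stopping times refer to a right-continuous filtration in which everything except the noises is known at time zero.

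\begin{lemma}\label{lem:cont}
If stopping times $\tau^k_u$ decrease to $\tau_u$ for all $u$, then $\Phi(\tau^k)\downarrow\Phi(\tau)$ almost surely. Consequently, $\lim_k\Phi^k(\infty)$ is the largest fixed point of $\Phi$. The default times of a block are almost surely continuous along decreasing sequences of input times.
\end{lemma}

\begin{proof}
Suppose that $t_*=\Phi(\tau)_v$ is finite. Since $\sigma>0$, the strong Markov property gives times $t>t_*$, arbitrarily close to $t_*$, with $Z_v(t)<Z_v(t_*)$. For large $k$, each neighbour with $\tau_u\le t_*$ has $\tau_u^k\le t$. Thus $\Phi(\tau^k)_v\le t$, which proves the first claim. The second claim follows by monotonicity.

For the third, the decreasing limit of the default times is a fixed point for the limiting inputs. By monotonicity in the inputs, it dominates the largest fixed point. Hence the two are equal.
\end{proof}

This largest fixed point is the solution we use. On a finite network it is the physical solution of \cite{GY}: at each instant, vertices with non-positive health are declared defaulted one at a time, in any order, until none is left. We will repeatedly use the following consequence. Losses received by a vertex after it has defaulted have no effect on any default time.

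\subsection{Minimal solutions of the limit equation}

Each $\Gamma_i$ is monotone, and $\Gamma_i[F](t)$ depends only on the restriction of $F$ to $[0,t]$. Suppose that $F^k$ increases and converges weakly to $F$, that is, at the continuity points of $F$. Then the input times decrease almost surely to those of $F$. Lemma~\ref{lem:cont} shows that $\Gamma_i[F^k]\to\Gamma_i[F]$ weakly.

For $\delta>0$, define the delayed solution $A=A^{\eps,\delta}$ on successive intervals of length $\delta$ by
\[
A(t)=\int_1^2\Gamma^\eps[A](t-r\delta)\,dr ,
\]
where $\Gamma^\eps[A]=0$ at negative times.

\begin{lemma}\label{lem:delay}
The function $A$ is continuous and non-decreasing, vanishes on $[0,\delta]$, and satisfies
\[
A(t)\le\Gamma^\eps[A](t-\delta).
\]
As $\delta\downarrow0$ it increases and converges weakly to a fixed point $F^\eps\in\cM$ of $\Gamma^\eps$. Every $S\in\cM$ with $S\ge\Gamma^\eps[S]$ satisfies $S\ge F^\eps$.
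\end{lemma}

\begin{proof}
The first assertions hold because the integrand is non-decreasing in $t$. Induction over short time intervals gives $A^{\eps,\delta}\le A^{\eps,\delta'}\le S$ for $\delta'<\delta$. Let $F^\eps$ be the right-continuous version of the limit. Since
\[
\Gamma^\eps[A](t-2\delta)\le A(t)\le\Gamma^\eps[A](t),
\]
the continuity of $\Gamma$ along increasing sequences gives $F^\eps=\Gamma^\eps[F^\eps]$.
\end{proof}

In particular, $F^\eps$ is non-decreasing in $\eps$.

\section{Main Results and Proofs}

Fix a horizon $T>1$. Constants may depend on $T$, on $\pi$, on the laws of the marks and on the law of $Z$. We write $V$ and $H$ for the sets of vertices and half-edges of the tagged block. Assumption~\ref{ass:main} gives $\EE_i|V|<\infty$ for every $i\in\cA\cup\{o\}$.

\subsection{Small times and survival}\label{sec:initial}

\begin{lemma}\label{lem:initial}
Assume \textup{(S)}. There is $L<\infty$ such that, for all $S\le S'$ in $\cM$ and all $i$,
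\begin{equation}\label{eq:lip}
\Gamma_i[S'](t)-\Gamma_i[S](t)\le L\sup_{s\le t}|S'(s)-S(s)|_\infty .
\end{equation}
There are also $t_1\in(0,1)$, $C_1<\infty$ and a vector $f^\circ<1$ such that, for all small $\eps>0$,
\begin{equation}\label{eq:early}
F^\eps\le f^\circ\quad\text{and}\quad F^\eps\le F^{-\eps}+C_1\eps\qquad\text{on }[0,t_1].
\end{equation}
\end{lemma}

\begin{proof}
Switch the half-edges from $S$ to $S'$ one at a time. When switching a half-edge $e$ of colour $b$, condition on everything except $U_e$. The event $\{\tau\le t\}$ is monotone in $\zeta_e$. It depends on $\zeta_e$ only if $e$ is \emph{pivotal}, meaning that it occurs for $\zeta_e=0$ and fails for $\zeta_e=\infty$. In that case its conditional probability changes by at most $\sup_{[0,t]}(S'_b-S_b)$. This proves \eqref{eq:lip} with $L=\max_i\EE_i|H|$.

Now suppose that $t\le\eta$, and that $S$ and $S'$ stay within $\eta$ of $f_*$ on $[0,t]$. A pivotal half-edge $e$ then has the following two properties.
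\begin{itemize}
\item We have $\tau\le\eta$ if $e$ and all $e'$ with $U_{e'}\le f_{*,a(e')}+\eta$ are hit at time $0$.
\item We have $\tau>0$ if only the half-edges $e'\ne e$ with $U_{e'}\le f_{*,a(e')}-\eta$ are hit at time $0$.
\end{itemize}
Let $R^\eta_{ab}$ be the $\PP_a$-expected number of half-edges of colour $b$ with these properties. As $\eta\downarrow0$, it converges by dominated convergence to the expected number of pivotal half-edges in the static cascade at $f_*$. By Russo's formula, this limit is $\partial_bg_{0,a}(f_*)$. The same formula shows that $g_0$ is continuously differentiable.

By (S), we can choose a vector $w>0$, a number $q<1$ and $\eta>0$ with $R^\eta w\le qw$. For small $\eta'>0$, the vector $f^\circ=f_*+\eta'w$ lies within $\eta$ of $f_*$ and satisfies $g_0(f^\circ)<f^\circ<1$. By right-continuity, there is $t_1\in(0,\eta\wedge1)$ such that the constant function $f^\circ$ satisfies $\Gamma[f^\circ](2t_1)<f^\circ$. For small $\eps$, the function equal to $f^\circ$ before $2t_1$ and to $1$ from then on is a supersolution for $\Gamma^\eps$. This gives the first bound in \eqref{eq:early}.

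Next, $F^{-\eps}(0)$ dominates every iterate of $(g_0-\eps)_+$ started from $0$. The iterates of $g_0$ increase to $f_*$, so $F^{-\eps}(0)\ge f_*-\eta$ for small $\eps$. The refined bound on pivotal half-edges therefore applies to $F^{-\eps}\le F^\eps$ on $[0,t_1]$. The number
\[
y=\max_a\sup_{[0,t_1]}\frac{F_a^\eps-F_a^{-\eps}}{w_a}
\]
thus satisfies $y\le qy+2\eps/\min_aw_a$. This proves the second bound.
\end{proof}

In case (S), put $t_0=t_1/2$. In case (D), put $t_0=0$. Let $\tau^\emptyset$ be the default time of the tagged vertex when its block receives no inputs.

\begin{lemma}\label{lem:survive}
There is $\theta>0$ such that $F^\eps(T)\le1-\theta$ for all small $\eps>0$. There is also $\gamma>0$ such that, for all $i$, all $t\in[t_0,T+1]$ and all $h\in(0,1]$,
\begin{equation}\label{eq:flux}
\EE_i\big[\theta^{|H|}\bone_{\{t<\tau^\emptyset\le t+h\}}\big]\ge2\gamma h .
\end{equation}
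In case \textup{(S)}, the bound \eqref{eq:flux} holds with any positive number in place of $t_0$, for a suitable $\gamma$.
\end{lemma}

\begin{proof}
In case (D), with positive probability the tagged vertex has $x_v+Z_v$ above its total exposure throughout $[0,T]$. It then survives whatever the inputs are.

In case (S), we have $g_0(0)\le f_*<1$. So with positive probability the tagged vertex survives the internal cascade at time $0$, under each $\PP_a$ and hence also under $\PP_o$. By \eqref{eq:early} and Lemma~\ref{lem:levy}(a), the following events occur together with a probability bounded below uniformly in $\eps$:
\begin{itemize}
\item no input arrives by time $t_1$;
\item no vertex defaults during $(0,t_1]$;
\item the tagged vertex has $x_v+Z_v$ above its total exposure on $[t_1,T]$.
\end{itemize}
In both cases $\Gamma[F^\eps](T)\le1-2\theta$ for some $\theta>0$, which gives the first claim.

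For \eqref{eq:flux}, restrict to the event that the other vertices which survive time $0$ keep their health after time $0$ plus their noise positive on $[0,T+2]$. In case (D), require in addition that all the other capitals are positive. This event has positive probability and is independent of the noise of the tagged vertex. On it, $\tau^\emptyset$ is the first passage time of that noise below a constant level. Apply Lemma~\ref{lem:levy}(b) and integrate over the block.
\end{proof}

\subsection{Pausing a cascade}\label{sec:pause}

A \emph{pause} of length $h$ at time $u$ replaces every input time $\zeta_e>u$ by $\zeta_e+h$. The noises keep running during the pause.

\begin{lemma}\label{lem:cost}
Fix the shape, the exposures, the tag and the input times. In case \textup{(S)}, also fix the capitals. Let $\tau$ and $\tilde\tau$ be the default times of the tagged vertex without and with a pause of length $h\le1$ at a time $u\ge t_0$. Then
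\[
\PP[\tilde\tau\le t+h]\ge\PP[\tau\le t]-C|V|h\qquad\text{for all }t\ge u,
\]
where $C$ depends only on the law of $Z$, and on $K$ or $t_0$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We first replace the pause by a jump of the noise. Put $\chi(s)=s+h\bone_{\{s\ge u\}}$. Let $\tau'$ be the default times for the original inputs and the noises $Z_v\circ\chi$. If $u=0$, we keep the rule that a vertex with zero capital defaults at time $0$.

The paused input times are at most $\chi(\zeta_e)$. Induction over the iterates of $\Phi$ therefore gives $\tilde\tau_v\le\chi(\tau'_v)$ for every $v$. Hence
\[
\PP[\tilde\tau>t+h]\le\PP[\tau'>t].
\]
The process $Z_v\circ\chi$ has the law of $Z_v+\xi_v\bone_{[u,\infty)}$, where $\xi_v$ is an independent copy of $Z(h)$. We add the shifts $\xi_v$ one vertex at a time. It suffices to show that each of them raises the probability of survival beyond $t$ by at most $Ch$.

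\textbf{Step 2.} Fix $v$, and condition on the capitals and the noises, shifted or not, of all other vertices. Let $b(s)$ be the cumulative loss of $v$ in the system in which $v$ is never allowed to default. This function does not depend on $x_v$ or $Z_v$.

In the true system, $v$ defaults when its capital plus its noise first falls to $b$ or below. The default time of the tagged vertex is a non-decreasing function of the default time of $v$. Put $Y=x_v+Z_v$. For a given value $\xi$ of the shift, survival of the tagged vertex beyond $t$ is then either unaffected by the shift, or it is the event
\[
x_v>0\quad\text{and}\quad Y(s)+\xi\bone_{\{s\ge u\}}>b(s)\ \text{ for all }s\in J .
\]
Here $J\subset[0,t]$ is a deterministic interval containing $[0,u]$. In the second case, set
\[
\mathcal E=\{x_v>0,\ Y>b\text{ on }[0,u)\},\qquad
M=\sup_{s\in J,\ s\ge u}\big(b(s)-Z_v(s)+Z_v(u)\big).
\]
The variable $M$ is independent of $(\mathcal E,Y(u))$. We claim that the measure $\PP[\mathcal E,\,Y(u)\in dy]$ has a density $p$ with
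\begin{equation}\label{eq:onesided}
p\le C,\qquad p(y')\ge p(y)-C(y'-y)\quad\text{for }y<y'.
\end{equation}

In case (S), condition on the non-Gaussian part of $Z_v$ and on the bridge of its Brownian part over $[0,u]$. Then $Y(u)$ is Gaussian with variance $\sigma^2u\ge\sigma^2t_0$. For $s\le u$, the value $Y(s)$ equals $(s/u)Y(u)$ plus a known quantity. So $\bone_{\mathcal E}$ is a non-decreasing function of $Y(u)$.

In case (D), condition on all of $Z_v$. Then $\bone_{\mathcal E}$ is a non-decreasing function of $x_v=Y(u)-Z_v(u)$, and it vanishes unless $x_v>0$. On $(0,\infty)$, the density of $x_v$ is $K$-Lipschitz and hence bounded by $\sqrt{2K}$.

In both cases, $p$ is a mixture of bounded Lipschitz functions restricted to right half-lines, with uniform constants. This proves \eqref{eq:onesided}.

\textbf{Step 3.} For a given shift $\xi$, the survival probability is $P(\xi)=\EE\int_{M-\xi}^\infty p(y)\,dy$. For either sign of $\xi$, \eqref{eq:onesided} gives
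\[
P(\xi)\le P(0)+\EE[p(M)]\,\xi+C\xi^2 .
\]
Outside an event of probability $O(h)$, the variable $Z(h)$ equals its version without jumps of size larger than one. That version has mean and second moment $O(h)$. Since $0\le P\le1$ and $0\le\EE[p(M)]\le C$, we obtain $\EE[P(\xi_v)]\le P(0)+Ch$.
\end{proof}

For $A\in\cM$, a pause of the inputs corresponds to replacing $A$ by the function $A_{u,h}$ which equals $A$ on $[0,u]$, the constant $A(u)$ on $[u,u+h]$, and $A(\cdot-h)$ afterwards.

\begin{lemma}\label{lem:gain}
There are $C_2<\infty$ and $\delta_0>0$ with the following property. Let $A\in\cM$, $t_0\le u\le t\le T+1$, $A(t)\le1-\theta$ and $h\le1$. Then, for all $i$,
\[
\Gamma_i[A_{u,h}](t+h)-\Gamma_i[A](t)\ \ge\
\begin{cases}-C_2h&\text{always},\\ \ \gamma h&\text{if }|A(t)-A(u)|_\infty\le\delta_0.\end{cases}
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:cost} and $\EE_i|V|<\infty$.

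For the second, condition on the shape, the exposures, the tag and the variables $U_e$. Given the shape, an input falls in $(u,t]$ with probability at most $1\wedge\delta_0|H|$. On this event we use Lemma~\ref{lem:cost}.

If no input falls in $(u,t]$, the two systems, driven by the same noises, agree up to time $t$. So $\tau\le t$ implies $\tilde\tau\le t+h$. If moreover $U_e>1-\theta$ for all $e$, then neither system receives an input before its horizon, and
\[
\bone_{\{\tilde\tau\le t+h\}}-\bone_{\{\tau\le t\}}=\bone_{\{t<\tau^\emptyset\le t+h\}}.
\]
By \eqref{eq:flux}, the difference in the statement is at least
\[
2\gamma h-Ch\,\EE_i\big[|V|(1\wedge\delta_0|H|)\big].
\]
The expectation tends to $0$ as $\delta_0\downarrow0$.
\end{proof}

We now arrange the pauses so that the most recent one outweighs all earlier ones.

\begin{proposition}\label{prop:slow}
There is $C_3\ge1$ such that the following holds for $0<\lambda\le1/C_3$. For every continuous $A\in\cM$ with $A(T)\le1-\theta$, there is a continuous non-decreasing function $\psi\ge0$ with
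\[
r-C_3\lambda\le\psi(r)\le r,\qquad \psi(t_0+\lambda)=t_0,
\]
such that, for all $i$,
\[
\Gamma_i[A\circ\psi](r)\ge\Gamma_i[A](\psi(r))+\tfrac12\gamma\lambda\qquad\text{for }r\in[t_0+\lambda,T].
\]
\end{proposition}

\begin{proof}
The function $\sum_aA_a$ is continuous, non-decreasing and bounded by $|\cA|$. So there are times $t_0=u_0<\dots<u_N=T$ with
\[
|A(u_{k+1})-A(u_k)|_\infty\le\delta_0,\qquad N\le1+|\cA|/\delta_0 .
\]
Put $Q=1+2C_2/\gamma$ and $h_k=\lambda Q^k$. Insert a pause of length $h_k$ at the moment when the original clock shows $u_k$, for $k=0,\dots,N-1$. Let $\psi(r)$ be the reading of the original clock at time $r$. The bound on $N$ does not depend on $A$, so the total length of the pauses is at most $C_3\lambda\le1$.

Let $t\in[u_k,u_{k+1}]$ and $r=t+h_0+\dots+h_k$, so that $\psi(r)=t$. Later pauses do not affect $\Gamma_i[A\circ\psi](r)$. Insert the first $k+1$ pauses in order. Use the first bound of Lemma~\ref{lem:gain} for the first $k$ of them, and the second bound for the last one. This gives
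\[
\Gamma_i[A\circ\psi](r)-\Gamma_i[A](t)\ge\gamma h_k-C_2\sum_{j<k}h_j\ge\gamma h_k-\frac{C_2h_k}{Q-1}=\tfrac12\gamma h_k\ge\tfrac12\gamma\lambda .
\]
The remaining times $r\ge t_0+\lambda$ lie within a pause other than the first. During such a pause $\psi$ is constant and $\Gamma_i[A\circ\psi]$ is non-decreasing, so the inequality persists.
\end{proof}

\subsection{Stability and uniqueness}\label{sec:wp}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
\textbf{Step 1. Stability.} In case (S), let $L$ and $C_1$ be as in Lemma~\ref{lem:initial}. In case (D), put $L=C_1=0$. Define $\lambda$ by
\[
\tfrac12\gamma\lambda=(3+LC_1)\eps .
\]
Take $\eps$ so small that $\lambda\le1/C_3$ and, in case (S), $\lambda\le t_1/2$. Apply Proposition~\ref{prop:slow} to $A=A^{\eps,\delta}\le F^\eps$, and put
\[
B=(A\circ\psi-C_1\eps)_+ .
\]

On $[0,t_0+\lambda]$ we have $B\le F^{-\eps}$. In case (D) this is because $B=A(0)=0$ there. In case (S) it follows from \eqref{eq:early}.

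For $r\in[t_0+\lambda,T]$, Proposition~\ref{prop:slow}, together with \eqref{eq:lip} in case (S), gives
\begin{equation}\label{eq:strict}
\Gamma_i[B](r)\ge\Gamma_i[A](\psi(r))+3\eps .
\end{equation}
Since $A\le\Gamma[A]+\eps$, it follows that $\Gamma[B](r)-\eps\ge B(r)+\eps$.

We claim that $B\le F^{-\eps}$ on $[0,T]$. Let $r\ge t_0+\lambda$ be the supremum of the times in $[0,T]$ up to which this holds. Since $B$ is continuous and $F^{-\eps}$ is non-decreasing, it holds on $[0,r]$. Then
\[
F^{-\eps}(r)\ge\Gamma[B](r)-\eps\ge B(r)+\eps .
\]
If $r<T$, the inequality therefore extends beyond $r$, which is a contradiction. This proves the claim.

Let $t\le T-1$ and $r=t+C_3\lambda$, so that $\psi(r)\ge t$. The claim gives $F^{-\eps}(r)\ge A(t)-C_1\eps$. If $r\ge t_0+\lambda$, the claim and \eqref{eq:strict} also give $\Lambda^{-\eps}(r)\ge\Gamma_o[A](t)$. Otherwise we are in case (S) with $t\le t_1$, and Lemma~\ref{lem:initial} gives $\Lambda^\eps(t)\le\Lambda^{-\eps}(t)+LC_1\eps$.

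No constant depends on $\delta$. Let $\delta\downarrow0$ and use right-continuity. Since $T$ is arbitrary, this proves \eqref{eq:stab}. In particular,
\begin{equation}\label{eq:down}
F^\eps(t)\downarrow F(t)\quad\text{as }\eps\downarrow0,\quad\text{for every }t\ge0 .
\end{equation}

\textbf{Step 2. The minimal solution is physical.} We have $(g_t(F^\eps(t))+\eps)\wedge1\le F^\eps(t)$. Hence $f_t^\eps\le F^\eps(t)$, and \eqref{eq:down} gives $\lim_{\eps\downarrow0}f_t^\eps\le F(t)$.

For the converse, consider the function equal to $F$ before $t$, to $f_t^\eps$ on $[t,t+\delta)$, and to $1$ afterwards. By right-continuity, it is a supersolution for $\Gamma$ when $\delta$ is small. Lemma~\ref{lem:delay} gives $F(t)\le f_t^\eps$.

\textbf{Step 3. Uniqueness.} Let $F'$ be physical, with cascade maps $g_t'$. By minimality, $F'\ge F$. For small $\eps$, Lemma~\ref{lem:survive} gives $F^\eps=\Gamma[F^\eps]+\eps$ on $[0,T]$. Suppose that
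\[
t_*=\inf\{t:F'(t)\not\le F^\eps(t)\}<T,
\]
and put $f=F^\eps(t_*)-\eps/2$. Since $F'\le F^\eps$ before $t_*$, we have
\[
F'(t_*-)\le\Gamma[F^\eps](t_*)\le f,\qquad
g'_{t_*}(f)+\eps/2\le\Gamma[F^\eps](t_*)+\eps/2=f .
\]
Physicality gives $F'(t_*)\le f<F^\eps(t_*)$. By right-continuity, $F'\le F^\eps$ slightly beyond $t_*$, which is a contradiction. Thus $F'\le F^\eps$ on $[0,T)$, and \eqref{eq:down} gives $F'=F$.
\end{proof}

\subsection{Convergence of the finite networks}\label{sec:finite}

We reveal the matching as the defaults occur. Give every half-edge of the $n$ blocks an independent uniform variable $U_e$. We maintain a vector of \emph{levels} $f\in[0,1]^\cA$, initially $0$. A half-edge $e$ receives its input at the first time the level of its colour reaches $U_e$, and each block evolves under these inputs.

A half-edge is \emph{active} if it is unmatched and its owner has defaulted. While there is an active half-edge, we keep time frozen and perform the following step.
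\begin{quote}
Choose an active half-edge by a fixed rule, and let $\bar a$ be its colour. Match it with the unmatched half-edge $e$ of colour $a$, other than itself, that has the smallest $U_e$. Raise $f_a$ to $U_e$.
\end{quote}
When no half-edge is active, time runs. At time $\infty$, we complete the matching by the same steps, starting from arbitrary unmatched half-edges. Let $F_n(t)$ be the vector of levels after all steps at time $t$.

Given the marks, the noises and the previous steps, the variables $U_e$ of the unmatched half-edges are independent and uniform above the levels of their colours. Each partner is therefore uniformly chosen. So the matching is uniform and independent of the marks and the noises.

A half-edge below the level of its colour was either chosen as a partner, in which case its loss is real, or it was used as an active half-edge, in which case its owner had already defaulted. Conversely, each default is passed along all unmatched half-edges of its vertex before time resumes. The procedure thus produces the default times of \eqref{eq:system} on $G_n$. At every stage, a half-edge with a solvent owner is unmatched if and only if it lies above the level of its colour.

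Let $M_a$ be the total number of half-edges of colour $a$, and let $N_a$ be the current number of unmatched ones. Then $M_a=M_{\bar a}$ and $N_a=N_{\bar a}$.

\begin{lemma}\label{lem:renyi}
There is a universal constant $C$ such that, for all $y\ge0$,
\[
\PP\Big[\sup\big|N_a-M_a(1-f_a)(1-f_{\bar a})\big|>y+C\Big]\le Ce^{-y^2/(CM_a)},
\]
where the supremum is over all stages of the procedure.
\end{lemma}

\begin{proof}
Let $a\neq\bar a$. A step taken when $N_a=j$ multiplies $(1-f_a)(1-f_{\bar a})$ by $\xi^{1/j}$, where $\xi$ is uniform and independent of the past. This holds whichever of the two levels is raised. The successive values of the product are therefore distributed as the decreasing order statistics of $M_a$ independent uniform variables. The Dvoretzky--Kiefer--Wolfowitz inequality gives the claim.

If $a=\bar a$, a step taken when $N_a=2j$ multiplies $(1-f_a)^2$ by $\xi^{1/(j-1/2)}$. This factor lies between $\xi^{1/(j-1)}$ and $\xi^{1/j}$, the former being read as $0$ when $j=1$. So the successive values lie between the order statistics of uniform samples of sizes $M_a/2-1$ and $M_a/2$, and the same inequality applies.
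\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
\textbf{Step 1. A good event.} It suffices to prove \eqref{eq:rate} for small $\eps$ and with $d_T>C\eps$ in place of $d_T>\eps$, because $d_T\le1$ and the constant may be enlarged. Put $A=A^{-\eps,\delta}$, where $\delta$ is so small that
\begin{equation}\label{eq:delta}
\Gamma_o[A](t)\ge\Lambda^{-\eps}(t-\eps)-\eps\qquad\text{for }t\le T .
\end{equation}

For $S\in\cM$, let $\tau_v[S]$ be the default time of $v$ when its block is driven by $S$, using the given noises and variables $U_e$. Let $\hat\tau_e[S]$ be the default time of $v(e)$ when, in addition, the input at $e$ is suppressed. Define
\[
\cK_a[S](u,t)=\#\{e:\ a(e)=\bar a,\ U_e>u,\ \hat\tau_e[S]>t\}.
\]
For deterministic $S$, the time $\hat\tau_e[S]$ is independent of $U_e$. So the mean of $\cK_a[S](u,t)$ is within $n\Delta_n$ of $nm_a(1-u)(1-\Gamma_a[S](t))$. Different blocks contribute independently. Also $|M_a-nm_a|\le n\Delta_n$ and $M_a\le n^2\kappa_n^2$.

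Put $\beta=\theta\eps/10$ and let $\eps\ge C\Delta_n$. By Lemmas~\ref{lem:renyi} and~\ref{lem:vc}, the following bounds hold outside an event of probability at most $C\exp(-\eps^2/(C\kappa_n^2))$. They hold for both $S=F^\eps$ and $S=A$, for all $a,u,t$, and at all stages:
\begin{gather}
\Big|\frac{N_{\bar a}}{nm_a}-(1-f_a)(1-f_{\bar a})\Big|\le\beta,\qquad
\Big|\frac{\cK_a[S](u,t)}{nm_a}-(1-u)(1-\Gamma_a[S](t))\Big|\le\beta,\label{eq:good1}\\
\Big|\frac{\#\{v:\tau_v[S]\le t\}}{|G_n|}-\Gamma_o[S](t)\Big|\le\eps .\label{eq:good2}
\end{gather}
The probability bound is trivial unless $\eps$ exceeds a large multiple of $\kappa_n\ge n^{-1/2}$. We may therefore also assume that $2/(nm_a)\le\beta$ and absorb the additive constant in Lemma~\ref{lem:renyi}. We work on this good event.

\textbf{Step 2. Upper bound.} We show that $F_n\le F^\eps$ on $[0,T]$. If not, consider the first step that violates this. Say it occurs at time $t$ and raises $f_a$ to $f_a'>F_a^\eps(t)$.

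Up to this step, the history of the levels is below $F^\eps$. Each half-edge counted by $\cK_a[F^\eps](f_{\bar a},t)$ therefore has a solvent owner and is unmatched. The step lowers $N_{\bar a}$ by at most $2$. Apply \eqref{eq:good1} to $\cK_a$, and to $N_{\bar a}$ after the step. This gives
\[
(1-f_{\bar a})\big(1-\Gamma_a[F^\eps](t)\big)\le(1-f_a')(1-f_{\bar a})+3\beta .
\]
But $1-f_{\bar a}\ge\theta$ and $f'_a-\Gamma_a[F^\eps](t)>\eps$. Hence $\theta\eps<3\beta$, which is a contradiction.

\textbf{Step 3. Lower bound.} Suppose that $A\le F_n$ on $[0,t]$ for some $t\le T$, and put $f=F_n(t)$. No half-edge is active after the steps at time $t$. So every unmatched half-edge $e$ of colour $\bar a$ has $U_e>f_{\bar a}$ and $\hat\tau_e[A]\ge\hat\tau_e[F_n]>t$. Hence $N_{\bar a}\le\cK_a[A](f_{\bar a},t)$, and \eqref{eq:good1} yields
\[
(1-f_{\bar a})\big(\Gamma_a[A](t)-f_a\big)\le2\beta .
\]
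By Step 2, $1-f_{\bar a}\ge\theta$. It follows that
\[
F_n(t)\ge\Gamma^{-\eps}[A](t)\ge A(t+\delta).
\]
Thus $A\le F_n$ on $[0,t+\delta]$. Since $A(0)=0$, induction gives $A\le F_n$ on $[0,T]$.

The default times on $G_n$ are $\tau_v[F_n]$. By monotonicity, \eqref{eq:delta} and \eqref{eq:good2},
\[
\Lambda^{-\eps}(t-\eps)-2\eps\le\Lambda_n(t)\le\Lambda^\eps(t)+\eps\qquad\text{for }t\le T .
\]
Since $\Lambda^{-\eps}\le\Lambda\le\Lambda^\eps$, the estimate \eqref{eq:stab} gives $d_T(\Lambda_n,\Lambda)\le C\eps$. This proves \eqref{eq:rate}.

\textbf{Step 4. The law at the root of $G$.} Keep only the blocks of $G$ within $k$ generations of the root block. The default time of the root in this finite network lies between $\tau_o$ and $\Phi^k(\infty)_o$. It therefore converges to $\tau_o$.

Consider a half-edge $e$ that joins a block to one of its children. A loss travels from the parent to the child only once $v(e)$ has defaulted. Any effect that this loss has on the input at $e$ comes too late to matter. We may therefore compute the input at $e$ in the subtree of the child, with the tagged half-edge suppressed. These subtrees are independent. By induction, the truncated default time of the root has distribution function $\Gamma_o[\Gamma^{(k)}[0]]$, where $\Gamma^{(k)}$ is the $k$-th iterate.

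The iterates $\Gamma^{(k)}[0]$ increase and stay below $F$. Their weak limit is a fixed point of $\Gamma$, so it equals $F$. Hence $\tau_o$ has distribution function $\Lambda$.

\textbf{Step 5. Local convergence.} We use the standard breadth-first coupling for configuration models; see \cite[Chapter 4]{Hofstad} and, with colours, \cite{BC}. For two independent uniform vertices of $G_n$, it identifies their balls of any fixed radius with those of two independent copies of $G$, with probability tending to one. The marks and noises can be taken equal in this coupling. So empirical averages of bounded measurable functions of marked balls converge in probability.

Let $\tau_v^{n,k}=\Phi^k(\infty)_v$, computed on $G_n$. This is a function of a ball around $v$, and $\tau_v^{n,k}\ge\tau_v^n$. By \eqref{eq:rate} and Step 4,
\[
\frac1{|G_n|}\sum_v\big|e^{-\tau_v^n}-e^{-\tau_v^{n,k}}\big|\ \longrightarrow\ \EE\big[e^{-\tau_o}-e^{-\Phi^k(\infty)_o}\big]
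\]
in probability. The right side tends to $0$ as $k\to\infty$.

The sizes of balls of a fixed radius are tight. Therefore a set containing a small fraction of the vertices meets only a small fraction of these balls. It follows that the graphs marked by $(x_v,Z_v,\tau_v^n)$, with $\tau^n_v\in[0,\infty]$, converge in probability in the local weak sense.

Finally, extend the paths to $[-1,\infty)$ as in \cite{GY}. The indicator of default is then $M_1$-continuous in $\tau_v$. The path $X_v$ is a finite sum of paths whose jumps all point downwards, and addition is $M_1$-continuous at such paths \cite[Theorem 12.7.3]{Whitt}. This completes the proof.
\end{proof}

\subsection{Systemic events}\label{sec:jump}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
(a) Fix $t>0$. Almost surely, all noises of the block are continuous at $t$, and no $x_v+Z_v(t)$ equals a sum of exposures of $v$, including the empty sum. In particular, a default at time $t$ requires an input at time $t$. Hence $g_t(F(t-))=F(t-)$, and $\Lambda$ can jump only where $F$ does.

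Call $e$ \emph{decisive} if the following holds when the other half-edges receive only their inputs before $t$: we have $\tau=t$ if $\zeta_e=t$, and $\tau>t$ if $\zeta_e=\infty$. By Russo's formula and $\EE_a|H|<\infty$, the map $g_t$ is continuously differentiable. Moreover, $R_{ab}(t)$ is the $\PP_a$-expected number of decisive half-edges of colour $b$.

Suppose that $\spr R(t)<1$. Choose $w>0$ with $R(t)w<w$. For small $\eta>0$,
\[
g_t(F(t-)+\eta w)<F(t-)+\eta w<1 .
\]
Physicality gives $F(t)\le F(t-)+\eta w$, so $F$ is continuous at $t$.

It remains to prove $\spr R(t)\le1$. For $0<s<t$, put $y=F(t-)-F(s)$. Lemma~\ref{lem:survive} gives $y>0$. Let $R^s_{ab}$ be the $\PP_a$-expected number of half-edges $e$ of colour $b$ such that
\begin{itemize}
\item no other half-edge has an input in $(s,t)$, and
\item for every $r\in(s,t)$, the choice $\zeta_e=r$ gives $\tau=r$.
\end{itemize}
These conditions do not involve $U_e$. After intersecting with $\{\zeta_e\in(s,t)\}$, they define disjoint events for different $e$. Hence
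\[
y_a=\PP_a[s<\tau<t]\ge\sum_bR^s_{ab}\,y_b .
\]
Since $y>0$, this implies $\spr R^s\le1$.

For $s$ close to $t$, each $x_v+Z_v$ avoids all sums of exposures of $v$ during $[s,t]$. An input at any $r\in(s,t)$ then causes the same cascade as an input at $t$. So a decisive half-edge satisfies the two conditions for all $s$ close to $t$. Fatou's lemma gives $\liminf_{s\uparrow t}R^s\ge R(t)$, and therefore $\spr R(t)\le1$.

(b) Since $x>c$, a default at time $0$ needs at least two inputs. Thus $g_0(0)=g_0'(0)=0$, so (S) holds with $f_*=0$. Physicality gives $F(0)=0$, and hence $\Lambda(0)=0$. Brownian motion hits every level, so $F(\infty)=1$.

Suppose that $F$ is continuous. Work under $\PP_o$, write $W$ for the noise, and let $N(t)$ be the number of inputs up to time $t$. The input times are distinct, so
\[
x+W(\tau\wedge t)-cN(\tau\wedge t)\ge-c .
\]
Optional stopping and monotone convergence give $c\,\EE N(\tau)\le\EE[x]+c$.

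For each half-edge, $\zeta_e\le\tau$ if and only if $\zeta_e\le\hat\tau_e$, where $\hat\tau_e$ is the default time with the input at $e$ suppressed. After size-biasing, \eqref{eq:limit} says that $\zeta_e$ and $\hat\tau_e$ are independent with the same continuous law $F$. Therefore $\EE N(\tau)=\frac12\EE[d]$. This contradicts the hypothesis on $\EE[x]$.

So $F$ jumps at some $t>0$. With positive probability, the root receives no input before $t$, survives until $t$ with $0<x+W(t)\le c$, and receives an input at $t$. Hence $\Lambda$ jumps at $t$ as well.
\end{proof}

\begin{remark}
Let $t>0$ be a jump time of $\Lambda$. Almost surely, no vertex of $G$ outside $D_{t-}$ has non-positive health at time $t$ when only the losses from $D_{t-}$ are counted. The iteration that defines physical solutions in \cite{GY} thus returns $D_{t-}$, although $D_t\ne D_{t-}$ with positive probability. By their well-posedness theorem, these networks are not $\delta$-robust for any $\delta>0$. On the infinite network, a systemic event has no first default.
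\end{remark}

\section{Concluding Discussion}

On the networks of Definition~\ref{def:network}, systemic events are predictable from the distribution of degrees, exposures and capital. Their times and sizes are given by \eqref{eq:limit}, and they are stable in the sense of \eqref{eq:stab}. The relevant measure of fragility is $\spr R(t)$. It counts only those links whose failure would be decisive, so it can be small even when the fragile vertices of \cite{GY} percolate.

Two features of the model are essential to the proof. The random matching reduces the cascade to finitely many levels, which bounds the number of pauses. The independent Gaussian components bound the cost of each pause. We make no claim about lattices or general deterministic graphs, and we have not treated common noise or the major banks proposed in \cite{GY}. It would also be interesting to identify the fluctuations of the time of a systemic event, which Theorem~\ref{thm:conv} bounds at the scale $n^{-1/2}$.

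\appendix
\section{Auxiliary Technical Results}

\begin{lemma}\label{lem:levy}
Let $Z$ be as in Assumption~\ref{ass:main}, and let $T<\infty$.
\begin{enumerate}[label=(\alph*)]
\item For every continuous $\varphi$ with $\varphi(0)=0$ and every $\eta>0$, we have $\PP[\sup_{[0,T]}|Z-\varphi|<\eta]>0$.
\item Let $\tau(y)=\inf\{t:y+Z(t)\le0\}$. For $y>0$ and $t_0>0$ there is $\gamma>0$ such that
\[
\PP[t<\tau(y)\le t+h]\ge\gamma h\qquad\text{for }t\in[t_0,T],\ h\in(0,1].
\]
This also holds with $t_0=0$ if $y$ is random, independent of $Z$, and has a density bounded below on some interval $(0,y_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Decompose $Z$ into a Brownian motion with drift, the martingale of the jumps of size below a cutoff, and a compound Poisson process. For a small cutoff, Doob's inequality shows that the martingale stays within $\eta/2$ of $0$ with positive probability. The compound Poisson process has no jump with positive probability. The three parts are independent, so the support theorem for Brownian motion gives the claim.

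(b) Suppose first that $Z(t)=\sigma W(t)+\mu t$. Then $\tau(y)$ has the density
\[
\frac{y}{\sqrt{2\pi\sigma^2t^3}}\exp\Big(-\frac{(y+\mu t)^2}{2\sigma^2t}\Big),
\]
which is bounded below on $[t_0,T+1]$. Its integral over $y\in(0,y_0)$ is at least a positive constant times $t^{-1/2}(1-e^{-y_0^2/(2\sigma^2t)})$. This is bounded below on $(0,T+1]$.

Otherwise, for some $\ell>0$, downward jumps of size at least $\ell$ occur at a positive rate. Let $Z'$ be $Z$ with these jumps removed. By (a), with positive probability $y+Z'$ is positive on $[0,T+1]$ and smaller than $\ell$ on $[t_0,T+1]$. For random $y$ the same holds with $t_0=0$, by restricting $y$ to a compact subinterval of $(0,\ell\wedge y_0)$. On this event, $\tau(y)$ is the time of the first removed jump, which is an independent exponential variable.
\end{proof}

\begin{lemma}\label{lem:vc}
For $k\le n$, let $(Y_{kj})_{j\le w_k}$ be a family of random points in $[0,\infty]^2$. Assume that the families are independent for different $k$. Let $\cK(u,t)$ be the number of points in $(u,\infty]\times(t,\infty]$. There is a universal constant $C$ such that, for all $y\ge0$,
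\[
\PP\Big[\sup_{u,t}|\cK(u,t)-\EE\cK(u,t)|>y\Big]\le C\exp\Big(-\frac{y^2}{C\sum_kw_k^2}\Big).
\]
\end{lemma}

\begin{proof}
Choose $j_k$ uniformly in $\{1,\dots,w_k\}$, independently of everything else. By Jensen's inequality, the expected supremum can only increase if the $k$-th family is replaced by the single point $Y_{kj_k}$ with weight $w_k$.

Quadrants form a Vapnik--Chervonenkis class. Their $L^2$ covering numbers are therefore polynomially bounded, uniformly over probability measures \cite[Theorem 2.6.4]{VW}. We apply this to the measure with masses proportional to $w_k^2$ at these points. Symmetrization and Dudley's entropy bound \cite[Corollary 2.2.8]{VW} then bound the expected supremum by $C(\sum_kw_k^2)^{1/2}$.

Changing the $k$-th family changes the supremum by at most $w_k$. The bounded differences inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
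\bibitem{Amini} H. Amini. Bootstrap percolation and diffusion in random graphs with given vertex degrees. \emph{Electron. J. Combin.} 17, 2010.
\bibitem{ACMS} H. Amini, Z. Cao, A. Minca and A. Sulem. Ruin probabilities for risk processes in stochastic networks. arXiv:2302.06668.
\bibitem{ACS} H. Amini, Z. Cao and A. Sulem. Limit theorems for default contagion and systemic risk. arXiv:2104.00248.
\bibitem{ACM} H. Amini, R. Cont and A. Minca. Resilience to contagion in financial networks. \emph{Math. Finance} 26, 2016.
\bibitem{BH} T. Blore and B. Hambly. A transform approach to the supercooled Stefan problem. arXiv:2609.24297.
\bibitem{BC} C. Bordenave and P. Caputo. Large deviations of empirical neighborhood distribution in sparse random graphs. \emph{Probab. Theory Related Fields} 163, 2015.
\bibitem{CRS} C. Cuchiero, S. Rigger and S. Svaluto-Ferro. Propagation of minimality in the supercooled Stefan problem. \emph{Ann. Appl. Probab.} 33, 2023.
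\bibitem{DIRT} F. Delarue, J. Inglis, S. Rubenthaler and E. Tanr\'e. Particle systems with a singular mean-field self-excitation. Application to neuronal networks. \emph{Stochastic Process. Appl.} 125, 2015.
\bibitem{DNS} F. Delarue, S. Nadtochiy and M. Shkolnikov. Global solutions to the supercooled Stefan problem with blow-ups: regularity and uniqueness. \emph{Probab. Math. Phys.} 3, 2022.
\bibitem{DMPR} N. Detering, T. Meyer-Brandis, K. Panagiotou and D. Ritter. Financial contagion in a generalized stochastic block model. arXiv:1803.08169.
\bibitem{DSS} D. Dhar, P. Shukla and J. P. Sethna. Zero-temperature hysteresis in the random-field Ising model on a Bethe lattice. \emph{J. Phys. A} 30, 1997.
\bibitem{GY} Y. Guo and Q. Yan. Particle systems with local interactions via hitting times and cascades on graphs. arXiv:2505.18448.
\bibitem{HLS} B. Hambly, S. Ledger and A. S{\o}jmark. A McKean--Vlasov equation with positive feedback and blow-ups. \emph{Ann. Appl. Probab.} 29, 2019.
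\bibitem{Hofstad} R. van der Hofstad. \emph{Random Graphs and Complex Networks}, Volume 2. Cambridge University Press, 2024.
\bibitem{HLS17} R. van der Hofstad, J. S. H. van Leeuwaarden and C. Stegehuis. Hierarchical configuration model. \emph{Internet Math.}, 2017.
\bibitem{Janson} S. Janson. The probability that a random multigraph is simple. \emph{Combin. Probab. Comput.} 18, 2009.
\bibitem{JL} S. Janson and M. J. Luczak. A simple solution to the $k$-core problem. \emph{Random Structures Algorithms} 30, 2007.
\bibitem{LRW} D. Lacker, K. Ramanan and R. Wu. Local weak convergence for sparse networks of interacting processes. \emph{Ann. Appl. Probab.} 33, 2023.
\bibitem{Lelarge} M. Lelarge. Diffusion and cascading behavior in random networks. \emph{Games Econom. Behav.} 75, 2012.
\bibitem{LMZ} A. Y. Lokhov, M. M\'ezard and L. Zdeborov\'a. Dynamic message-passing equations for models with unidirectional dynamics. \emph{Phys. Rev. E} 91, 2015.
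\bibitem{Munoz} S. Munoz. Free boundary regularity and well-posedness of physical solutions to the supercooled Stefan problem. arXiv:2506.18741.
\bibitem{NS} S. Nadtochiy and M. Shkolnikov. Particle systems with singular interaction through hitting times: application in systemic risk modeling. \emph{Ann. Appl. Probab.} 29, 2019.
\bibitem{QS} Quantitative stability of physical solutions to the supercooled Stefan problem with blow-ups. Preprint, arXiv:2612.35416.
\bibitem{VW} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\bibitem{Whitt} W. Whitt. \emph{Stochastic-Process Limits}. Springer, 2002.
\end{thebibliography}

\end{document}
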